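\documentclass[11pt]{article}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,array,booktabs}
\usepackage[hidelinks]{hyperref}
\usepackage{microtype}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{Holes on toric Calabi--Yau hypersurfaces:\\ Hilbert bases and generalized sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

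\begin{document}
\maketitle

\begin{abstract}
We study which lattice points of the toric effective cone are effective on a Calabi--Yau hypersurface $X$ in a toric variety $V$.
Gendler, Sheridan, Stillman and Wu conjectured that an element of the Hilbert basis of this cone has no section on $X$ unless it is the class of a prime toric divisor.
We prove the conjecture in every dimension.
In fact all cohomology groups of such a class vanish, on hypersurfaces and on complete intersections of nef partitions.

More generally, suppose that a divisor class is a real combination of the prime toric divisors with coefficients in $[0,2)$.
We determine all its sections on $X$, including those that do not extend to $V$, and deduce that it is effective on $X$ if and only if it is effective on $V$.
A favorable threefold with $h^{1,1}=22$ shows that this fails as soon as one coefficient is allowed to equal $2$.
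\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}

Batyrev's construction \cite{Batyrev} attaches to a reflexive polytope a family of Calabi--Yau hypersurfaces $X$ in a toric variety $V$, and Kreuzer and Skarke \cite{KS} classified the polytopes that give threefolds.
The classes of the prime toric divisors $D_u$ span the \emph{toric effective cone} $\cE_V$.
Their nonnegative integral combinations need not exhaust the lattice points of $\cE_V$, and a lattice point without sections is called a \emph{hole} \cite{GSSW}.
The distinction matters in string compactifications, where only effective divisors can support instantons that contribute to the superpotential.

A hole on $V$ need not remain a hole on $X$ for any formal reason, because restriction can create sections.
We call a section on $X$ that does not extend to $V$ a \emph{generalized section}.
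Such sections underlie the construction of generalized complete intersections \cite{AAGGL,GG}, they give additional generators of Cox rings of hypersurfaces \cite{Ottem,ALU}, and they often make the effective cone of $X$ larger than $\cE_V$ \cite{DLMS}.
Braun, Long, McAllister, Stillman and Sung \cite{BLMSS} computed the cohomology of sums of distinct prime toric divisors on threefold hypersurfaces.
For big divisors, Constantin, Lukas and Sheridan \cite{CLSh} express the number of sections through the birational models of $X$.

The first systematic study of holes is due to Gendler, Sheridan, Stillman and Wu \cite{GSSW}.
They call an element of the Hilbert basis of $\cE_V$ \emph{non-trivial} if it is not the class of a prime toric divisor.
Such elements can far outnumber the prime toric divisors.
For favorable Calabi--Yau threefold hypersurfaces, they made the following conjecture:
\begin{equation}\label{eq:conjecture}
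\text{\emph{every non-trivial Hilbert basis element of $\cE_V$ is a hole on $X$.}}
\end{equation}
They proved it for the elements in the interior of $\cE_V$ and supported the general case by a computer scan.
They also raised the possibility that some other holes on $V$ become effective on $X$ \cite[Section~2.1]{GSSW}.

This paper proves \eqref{eq:conjecture} and finds the exact bound up to which holes persist.
Write the class of an integral divisor $D$ as
\[
[D]=\sum_u b_u[D_u],\qquad b_u\in\RR_{\ge0}.
\]
The behavior of $D$ under restriction is governed by the largest coefficient.

A non-trivial Hilbert basis element has all $b_u<1$.
We show that it satisfies
\[
H^i(X,D)=0\qquad\text{for all }i,
\]
in every dimension and for every anticanonical hypersurface (Theorem~\ref{thm:hilbert}).
On a threefold this gives the numerical identity $2D^3+c_2(X)\cdot D=0$.
This part of the argument is short.
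The classes with all $b_u<1$ are, up to sign, the summands of toric Frobenius pushforwards of $\OO_V$ studied by Thomsen and Bondal \cite{Thomsen,Bondal}, and we apply to them the convexity argument familiar from toric vanishing theorems \cite{CLS,Mustata,ABKW}.
The same proof works for complete intersections of nef partitions (Theorem~\ref{thm:nef}).

Once a coefficient reaches $1$, generalized sections do occur, and vanishing theorems no longer suffice.
Our main result describes them as long as all $b_u<2$.
Each is a linear combination of toric sections and monomial multiples of partial sums of the equation of $X$, and
\begin{equation}\label{eq:introformula}
h^0(X,D)=h^0(V,D)+\sum_{\mu}(c_\mu-1).
\end{equation}
Here $\mu$ runs over the lattice points in the interior of a translate of the Newton polytope of $X$, and $c_\mu$ is the number of components of an explicit graph (Theorem~\ref{thm:formula}).
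For threefolds and $b_u\in\{0,1\}$, these are the divisors treated in \cite{BLMSS}.
Every $\mu$ in \eqref{eq:introformula} is itself the exponent of a section on $V$, so no hole is filled in this range (Theorem~\ref{thm:persistence}).

The bound $2$ is optimal.
In Section~\ref{sec:examples} we construct a favorable threefold with $h^{1,1}=22$ and a hole on $V$ that is effective on $X$.
One of its coefficients equals $2$, and the others are at most $3/2$.
Table~\ref{tab:ranges} collects these results.
We do not consider holes of $X$ outside $\cE_V$.

\begin{table}[ht]
\centering
\small
\begin{tabular}{c|c|c|c}
coefficients & generalized sections & holes on $V$ & reference\\
\midrule
all $b_u<1$ & none & acyclic on $X$ & Theorems~\ref{thm:hilbert}, \ref{thm:persistence}\\
all $b_u<2$ & described explicitly & holes on $X$ & Theorems~\ref{thm:formula}, \ref{thm:persistence}\\
all $b_u\le2$ & may occur & may be effective on $X$ & Theorem~\ref{thm:sharp}
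\end{tabular}
\caption{Restriction of the class $\sum_ub_u[D_u]$ to the hypersurface.}
\label{tab:ranges}
\end{table}

\paragraph{Conventions.}
The ground field is $\CC$.
Divisors are integral Weil divisors, and $[D]$ is the class of $D$ in $\Cl(V)\otimes\RR$.
Convex functions are convex in the usual sense of analysis, so their sublevel sets are convex.
The empty graph has $0$ components.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Fractional toric divisors and the Hilbert basis}\label{sec:hilbert}

\subsection{The fractional part of a divisor class}\label{sec:setting}

\paragraph{Setting.}
Let $M$ and $N$ be dual lattices of rank $n\ge3$.
Let $\Delta\subset M_\RR$ be a reflexive polytope, with polar
\[
\Delta^\circ=\{y\in N_\RR\mid \pair my\ge-1\text{ for all }m\in\Delta\}.
\]
Fix a set $\cA\subset\partial\Delta^\circ\cap N$ containing the vertices, and a triangulation $\cT$ of $\partial\Delta^\circ$ with vertex set $\cA$.
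The cones over $\cT$ define a complete simplicial toric variety $V$ with prime toric divisors $D_u$, $u\in\cA$.
The divisor $-K_V=\sum_uD_u$ is Cartier and base-point free, with polytope $\Delta$.

For $D=\sum_ua_uD_u$, put
\[
P_D:=\{\theta\in M_\RR\mid\pair\theta u\ge-a_u\text{ for all }u\in\cA\}.
\]
The characters $\chi^m$, $m\in P_D\cap M$, form a basis of $H^0(V,D)$.
The expressions $[D]=\sum_ub_u[D_u]$ with all $b_u\ge0$ correspond to the points $\theta\in P_D$ by
\begin{equation}\label{eq:coefficients}
b_u=a_u+\pair\theta u .
\end{equation}
Thus $[D]$ lies in $\cE_V:=\sum_u\RR_{\ge0}[D_u]$ if and only if $P_D\ne\emptyset$.
Since $P_0=\{0\}$, the cone $\cE_V$ is pointed and each $[D_u]$ is nonzero.

The \emph{Hilbert basis} of $\cE_V$ consists of the nonzero elements of the monoid $\cE_V\cap(\Cl(V)/\mathrm{torsion})$ that are not sums of two nonzero elements.
An element of the Hilbert basis is \emph{non-trivial} if it differs from every $[D_u]$.

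\paragraph{The hypersurface.}
A nonzero Laurent polynomial $f=\sum_{m\in\Delta\cap M}\gamma_m\chi^m$ is a section of $\OO_V(-K_V)$.
Let $X$ be its zero scheme, and write $H^i(X,D):=H^i(X,\OO_V(D)|_X)$.
There is an exact sequence
\begin{equation}\label{eq:restriction}
0\longrightarrow\OO_V(D+K_V)\xrightarrow{\ f\ }\OO_V(D)\longrightarrow\OO_V(D)|_X\longrightarrow0 .
\end{equation}
The variety $V$ is covered by charts $\CC^n/G$ with $G$ finite abelian, on which $\OO_V(D)$ is an isotypic component of the polynomial ring.
Hence $\OO_V(D)$ is Cohen--Macaulay, and so is $\OO_V(D)|_X$.

In the situation of \eqref{eq:conjecture}, we have $n=4$, the set $\cA$ consists of all boundary lattice points not interior to facets, $V$ is projective and $f$ is general.
Then $X$ is a smooth Calabi--Yau threefold contained in the smooth locus of $V$ \cite{Batyrev}.
The polytope is moreover assumed to be \emph{favorable}: every $2$-face of $\Delta^\circ$ with an interior lattice point is dual to an edge of $\Delta$ without one.
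As in \cite[Section~2.1]{GSSW}, restriction then identifies the divisor classes of $V$ with those of $X$.
Our proofs need none of these additional assumptions.

\paragraph{Fractional parts.}
For $\theta\in M_\RR$, define
\begin{equation}\label{eq:Dtheta}
D_\theta:=-\sum_{u\in\cA}\lfloor\pair\theta u\rfloor D_u,
\qquad
\Lambda_\theta:=(\theta+\Int\Delta)\cap M .
\end{equation}

\begin{lemma}\label{lem:fractional}
We have the following.
\begin{enumerate}
\item $[D_\theta]\in\cE_V$ and $P_{D_\theta}\cap M=\Lambda_\theta$.
\item If $\theta\in P_D$, then $D=D_\theta+\sum_u\lfloor b_u\rfloor D_u$, with $b_u$ as in \eqref{eq:coefficients}.
In particular, $\Lambda_\theta\subset P_D$.
\item If $[D]$ is a non-trivial Hilbert basis element and $\theta\in P_D$, then $D=D_\theta$ and $\Lambda_\theta=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
The point $\theta$ lies in $P_{D_\theta}$, so $[D_\theta]\in\cE_V$.
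For $m\in M$, the inequality $\pair mu\ge\lfloor\pair\theta u\rfloor$ is equivalent to $\pair{m-\theta}u>-1$.
Since $\cA$ contains the vertices of $\Delta^\circ$, this proves assertion 1.
Assertion 2 follows from $\lfloor b_u\rfloor=a_u+\lfloor\pair\theta u\rfloor$.

For assertion 3, suppose that $b_u\ge1$ for some $u$.
Then $[D-D_u]\in\cE_V$, and the decomposition $[D]=[D_u]+[D-D_u]$ forces $[D]=[D_u]$, which is excluded.
Hence $D=D_\theta$.
If $\Lambda_\theta$ were nonempty, then $[D]$ would be a sum of classes $[D_u]$ by assertion 1, and again it would be one of them.
\end{proof}

\subsection{The vanishing theorem}

We use the standard description of toric cohomology \cite[Theorem~9.1.3]{CLS}.
For $D=\sum_ua_uD_u$ and $m\in M$, let $\cT_{D,m}$ be the subcomplex of $\cT$ consisting of the simplices all of whose vertices satisfy $\pair mu<-a_u$.
Then
\begin{equation}\label{eq:toriccohomology}
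H^i(V,D)=\bigoplus_{m\in M}\widetilde H^{i-1}(\cT_{D,m},\CC),
\end{equation}
where the empty complex contributes only to $i=0$.

\begin{lemma}\label{lem:convex}
Let $\psi\colon N_\RR\to\RR$ be convex and linear on every cone over $\cT$.
Let $\cT_\psi$ be the subcomplex of simplices all of whose vertices satisfy $\psi(u)\le0$.
Then $\cT_\psi$ is homotopy equivalent to $\{\psi\le0\}\setminus\{0\}$.
It is contractible if $\psi(y)\le0<\psi(-y)$ for some $y\in N_\RR$.
\end{lemma}

\begin{proof}
The set $C=\{\psi\le0\}$ is a convex cone, and $C\setminus\{0\}$ retracts radially onto $C\cap\partial\Delta^\circ$.
Write a point $x$ of the latter set in barycentric coordinates of $\cT$.
Some vertex with $\psi(u)\le0$ has positive weight.
Discarding the vertices with $\psi(u)>0$ and renormalizing the weights gives a point $\rho(x)\in\cT_\psi$, which depends continuously on $x$.
The segment from $x$ to $\rho(x)$ lies in one simplex and in $C$.
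This is a deformation retraction onto $\cT_\psi$.

If $y\in C$ and $-y\notin C$, then no segment from $y$ to a point of $C\setminus\{0\}$ passes through $0$.
So $C\setminus\{0\}$ is star-shaped about $y$.
\end{proof}

\begin{proposition}\label{prop:ambient}
Let $\theta\in M_\RR$.
\begin{enumerate}
\item $H^i(V,D_\theta)=0$ for $i>0$.
\item Suppose that $\Lambda_\theta=\emptyset$, and let $E\subset\cA$ be a subset such that $L=\sum_{u\in E}D_u$ is nef.
Then $H^i(V,D_\theta+K_V+L)=0$ for all $i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $L=\sum_{u\in E}D_u$ be nef, and put $D=D_\theta+K_V+L$.
Let $\varphi$ be the function that is linear on each cone over $\cT$, equal to $1$ on $E$ and to $0$ on $\cA\setminus E$.
It is nonnegative, and it is convex because $L$ is nef.
For $m\in M$, a point $u\in\cA$ is a vertex of $\cT_{D,m}$ if and only if
\[
\pair mu<\lfloor\pair\theta u\rfloor+1-\varphi(u),
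\qquad\text{that is,}\qquad
\pair{m-\theta}u+\varphi(u)\le0 .
\]
Thus $\cT_{D,m}=\cT_\psi$ for the convex function $\psi=\pair{m-\theta}{\,\cdot\,}+\varphi$.

If $m\notin\Lambda_\theta$, there is $u\in\cA$ with $\pair{m-\theta}u\le-1$.
Then $\psi(u)\le0$ and $\psi(-u)\ge1$.
By Lemma~\ref{lem:convex}, the weight $m$ does not contribute to \eqref{eq:toriccohomology}.
This proves assertion 2.
For assertion 1, take $E=\cA$, so that $D=D_\theta$.
For the remaining weights $m\in\Lambda_\theta$, the complex $\cT_{D,m}$ is empty by Lemma~\ref{lem:fractional}(1).
\end{proof}

\begin{theorem}\label{thm:hilbert}
Let $X\subset V$ be any anticanonical hypersurface.
If $\Lambda_\theta=\emptyset$, then $H^i(X,D_\theta)=0$ for all $i$.
In particular, if $[D]$ is a non-trivial Hilbert basis element of $\cE_V$, then
\[
H^i(X,D)=0\qquad\text{for all }i,
\]
and conjecture \eqref{eq:conjecture} holds.
\end{theorem}

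\begin{proof}
Proposition~\ref{prop:ambient}(2), applied to $E=\emptyset$ and $E=\cA$, shows that $D_\theta+K_V$ and $D_\theta$ have no cohomology on $V$.
The first statement follows from \eqref{eq:restriction}, and the second from Lemma~\ref{lem:fractional}(3).
\end{proof}

\begin{remark}
In the situation of \eqref{eq:conjecture}, the Riemann--Roch formula reads $\chi(X,D)=D^3/6+c_2(X)\cdot D/12$.
Hence every non-trivial Hilbert basis element satisfies $2D^3+c_2(X)\cdot D=0$.
The Hilbert basis depends only on $\cA$, so this identity holds for all the triangulations at once.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Generalized sections: lifting, counting, and persistence of holes}\label{sec:sections}

In this section and the next, we assume that the Newton polytope of $f$ is $\Delta$, that is, $\gamma_m\ne0$ at every vertex $m$.
This holds for general $f$, and it implies that $X$ contains no torus orbit.
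For $u\in\cA$, put
\[
F_u:=\{m\in\Delta\mid\pair mu=-1\},\qquad f_u:=\sum_{m\in F_u\cap M}\gamma_m\chi^m .
\]
Then $F_u$ is a nonempty face of $\Delta$, and it is the Newton polytope of $f_u$.
Two faces $F_u$ and $F_v$ meet if and only if $u$ and $v$ lie in a common facet of $\Delta^\circ$.

\subsection{Poles that disappear on the hypersurface}

Let $T\subset V$ be the torus, $O_u\subset D_u$ the open orbit, and $U_u=T\cup O_u$.
The complement of $\bigcup_uU_u$ has codimension at least $2$ in $X$.
Since $\OO_V(D)|_X$ is Cohen--Macaulay, $H^0(X,D)$ is the subspace of $\OO(X\cap T)=\CC[M]/(f)$ consisting of the functions that extend to a section over each $X\cap U_u$.

\begin{lemma}\label{lem:slice}
Let $D=\sum_ua_uD_u$, and let $s\in\CC[M]$ be a Laurent polynomial whose exponents satisfy $\pair mu\ge-a_u-1$ for all $u\in\cA$.
Let $s_u$ be the sum of the terms of $s$ with $\pair mu=-a_u-1$.
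Then $s|_X\in H^0(X,D)$ if and only if $f_u$ divides $s_u$ in $\CC[M]$ for every $u$.
\end{lemma}

\begin{proof}
Choose $e\in M$ with $\pair eu=1$ and put $x=\chi^e$.
Then $\OO(U_u)=\CC[u^\perp\cap M][x]$, the hypersurface has equation $xf$, and $x^{-a_u}$ generates $\OO_V(D)$ on $U_u$.
Modulo $x$, the regular functions $xf$ and $x^{a_u+1}s$ reduce to $xf_u\ne0$ and $x^{a_u+1}s_u$, respectively.
In particular, $x$ is not a zero divisor modulo $xf$.
Therefore $x^{a_u}s$ is regular on $X\cap U_u$ if and only if $x^{a_u+1}s$ lies in the ideal $(x,xf)$.
This says that $xf_u$ divides $x^{a_u+1}s_u$ in $\CC[u^\perp\cap M]$.
Since $f_u$ and $s_u$ are homogeneous for the grading defined by $u$, this is equivalent to $f_u\mid s_u$ in $\CC[M]$.
\end{proof}

The next lemma controls the quotient $s_u/f_u$.
It is the source of the constant $2$.

\begin{lemma}\label{lem:face}
Let $u\in\cA$ and $\nu\in M_\RR$.
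If $\pair\nu u\le0$ and $\nu+F_u\subset\Int(2\Delta)$, then $\nu\in\Int\Delta$.
\end{lemma}

\begin{proof}
Let $v\in\Delta^\circ$, and put
\[
k:=1+\min_{m\in F_u}\pair mv\ge0,\qquad v':=v+ku .
\]
The minimum of $v'$ on $F_u$ is $-1$.
A vertex $m$ of $\Delta$ outside $F_u$ is a lattice point, so $\pair mu\ge0$ and $\pair m{v'}\ge\pair mv\ge-1$.
Hence $v'\in\Delta^\circ$.

It follows that $v'$ is greater than $-2$ on $\nu+F_u$, which means $\pair\nu{v'}>-1$.
Therefore
\[
\pair\nu v=\pair\nu{v'}-k\pair\nu u>-1 .
\]
As $v\in\Delta^\circ$ was arbitrary, $\nu\in\Int\Delta$.
\end{proof}

\subsection{The section formula}

Let $D=\sum_ua_uD_u$ and $\mu\in P_D\cap M$.
Let $\Gamma_\mu$ be the graph whose vertices are the $u\in\cA$ with $\pair\mu u=-a_u$, two of them being adjacent if they lie in a common facet of $\Delta^\circ$.
Its vertices index the prime toric divisors along which the section $\chi^\mu$ does not vanish.
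We write $c_\mu$ for the number of components of $\Gamma_\mu$.
For a component $C$, define the partial sum
\[
f_C:=\sum_{m\in M\cap\,\bigcup_{u\in C}F_u}\gamma_m\chi^m .
\]
Different components give sums with no common term.

\begin{theorem}\label{thm:formula}
Let $D=\sum_ua_uD_u$, and suppose that $\theta\in M_\RR$ satisfies
\[
0\le b_u=a_u+\pair\theta u<2\qquad\text{for all }u\in\cA .
\]
Then $H^0(X,D)$ is spanned by the restrictions of $H^0(V,D)$ and of the Laurent polynomials $\chi^\mu f_C$, where $\mu\in\Lambda_\theta$ and $C$ is a component of $\Gamma_\mu$.
Moreover,
\begin{equation}\label{eq:formula}
h^0(X,D)=h^0(V,D)+\sum_{\mu\in\Lambda_\theta}(c_\mu-1).
\end{equation}
\end{theorem}

\begin{proof}
We first lift every section to a Laurent polynomial with controlled exponents.
For $k=1,2$, let $W_k\subset\CC[M]$ be spanned by the characters with exponent in $\theta+\Int(k\Delta)$.
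Put $B:=D_\theta-K_V$.
The computation in Lemma~\ref{lem:fractional}(1) gives $H^0(V,D_\theta)=W_1$ and $H^0(V,B)=W_2$.
Since $H^1(V,D_\theta)=0$ by Proposition~\ref{prop:ambient}(1), the sequence \eqref{eq:restriction} for $B$ gives
\[
H^0(X,B)=W_2/fW_1 .
\]
By Lemma~\ref{lem:fractional}(2) and the hypothesis, $D_\theta\le D\le B$.
The inequality $D\le B$ gives $H^0(X,D)\subset H^0(X,B)$.
The inequality $D_\theta\le D$ shows that Lemma~\ref{lem:slice} applies to every $s\in W_2$.
Hence
\begin{equation}\label{eq:S}
H^0(X,D)=\cS/fW_1,\qquad
\cS:=\{s\in W_2\mid f_u\text{ divides }s_u\text{ for all }u\in\cA\}.
\end{equation}

Next let $s\in\cS$, and write $s_u=f_uq_u$.
Every exponent $\mu$ of $q_u$ satisfies $\pair\mu u=-a_u$, so $\pair{\mu-\theta}u=-b_u\le0$.
Newton polytopes add under multiplication, so $\mu+F_u$ lies in the Newton polytope of $s_u$, and hence in $\theta+\Int(2\Delta)$.
Lemma~\ref{lem:face}, applied to $\nu=\mu-\theta$, shows that $\mu\in\Lambda_\theta$.
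We may therefore write
\[
q_u=\sum_{\mu\in\Lambda_\theta,\ u\in\Gamma_\mu}q(\mu,u)\,\chi^\mu,\qquad q(\mu,u)\in\CC .
\]

We claim that $q(\mu,\cdot)$ is constant on each component of $\Gamma_\mu$.
Since $\Lambda_\theta\subset P_D$, for $\mu\in\Lambda_\theta$, $m\in\Delta\cap M$ and $v\in\cA$ we have
\begin{equation}\label{eq:equality}
\pair{\mu+m}v=-a_v-1
\quad\Longleftrightarrow\quad
v\in\Gamma_\mu\ \text{ and }\ m\in F_v .
\end{equation}
Suppose that $u$ and $v$ lie in a common facet.
The sum $f_{uv}$ of the terms of $f$ on the face $F_u\cap F_v$ is then nonzero.
We compute the terms of $s$ belonging to both $s_u$ and $s_v$, once from $f_uq_u$ and once from $f_vq_v$.
By \eqref{eq:equality}, the result is
\[
f_{uv}\sum_{\mu\,:\,u,v\in\Gamma_\mu}q(\mu,u)\chi^\mu
=f_{uv}\sum_{\mu\,:\,u,v\in\Gamma_\mu}q(\mu,v)\chi^\mu .
\]
Cancelling $f_{uv}$ proves the claim.

We have obtained a linear map
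\[
q\colon\cS\longrightarrow\bigoplus_{\mu\in\Lambda_\theta}\CC^{\pi_0(\Gamma_\mu)} .
\]
Its kernel consists of the $s\in W_2$ with all $s_u=0$.
This is $H^0(V,D)$, because $D\le B$.
To see that $q$ is surjective, take $s=\chi^\mu f_C$.
It lies in $W_2$, since $\Int\Delta+\Delta=\Int(2\Delta)$.
By \eqref{eq:equality}, we have $s_v=\chi^\mu f_v$ for $v\in C$, and $s_v=0$ for $v\notin\Gamma_\mu$.
If $v\in\Gamma_\mu\setminus C$, then $F_v$ is disjoint from every $F_u$ with $u\in C$, so again $s_v=0$.
Thus $s\in\cS$, and $q(s)$ is the basis vector indexed by $(\mu,C)$.

Consequently $\cS$ is the direct sum of $H^0(V,D)$ and the lines spanned by the $\chi^\mu f_C$.
Since $\dim fW_1=|\Lambda_\theta|$, both statements follow from \eqref{eq:S}.
\end{proof}

\subsection{Persistence of holes}

\begin{theorem}\label{thm:persistence}
Let $D$ be a divisor on $V$ with $[D]=\sum_ub_u[D_u]$ and $b_u\ge0$.
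\begin{enumerate}
\item If all $b_u<1$, then the restriction $H^0(V,D)\to H^0(X,D)$ is an isomorphism.
\item If all $b_u<2$, then $H^0(X,D)\ne0$ if and only if $H^0(V,D)\ne0$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $D=\sum_ua_uD_u$ is torus-invariant.
Choose $\theta$ as in \eqref{eq:coefficients}.

For assertion 1, we have $D=D_\theta$.
For $\mu\in\Lambda_\theta$, the vertices of $\Gamma_\mu$ are therefore the $u$ with $\pair{\mu-\theta}u\le0$.
By Lemma~\ref{lem:convex}, applied to this linear function, they span a nonempty connected subcomplex of $\cT$.
Every edge of $\cT$ lies in a facet of $\Delta^\circ$, so $c_\mu=1$.
Let $C=\Gamma_\mu$.
By \eqref{eq:equality}, the polynomial $\chi^\mu(f_C-f)$ belongs to $H^0(V,D)$, and it has the same restriction as $\chi^\mu f_C$.
Theorem~\ref{thm:formula} now shows that the restriction map is a surjection between spaces of the same dimension.

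For assertion 2, a character restricts to a nonzero function on $X\cap T$, which gives one implication.
If $H^0(V,D)=0$, then $\Lambda_\theta=\emptyset$ by Lemma~\ref{lem:fractional}(2), and \eqref{eq:formula} gives $h^0(X,D)=0$.
\end{proof}

\begin{remark}
In the situation of \eqref{eq:conjecture}, let $J$ be a K\"ahler class on $X$.
If $[D]\in\cE_V$ and $D$ is effective on $X$ but not on $V$, then some $b_u\ge2$ by Theorem~\ref{thm:persistence}(2).
Hence
\[
J^2\cdot D\ \ge\ 2\min_{u\in\cA}J^2\cdot D_u .
\]
Such a divisor has at least twice the volume of the smallest prime toric divisor, everywhere in the K\"ahler cone.
\end{remark}

Whether $\cE_V$ contains any hole can be read off from $\Delta$ alone.

\begin{proposition}\label{prop:covering}
The following conditions are equivalent.
\begin{enumerate}
\item Every divisor $D$ on $V$ with $[D]\in\cE_V$ satisfies $H^0(X,D)\ne0$.
\item Every divisor $D$ on $V$ with $[D]\in\cE_V$ satisfies $H^0(V,D)\ne0$.
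\item The lattice translates of $\Int\Delta$ cover $M_\RR$.
\end{enumerate}
\end{proposition}

\begin{proof}
Condition 3 says that $\Lambda_\theta\ne\emptyset$ for every $\theta\in M_\RR$.
It implies condition 2 by Lemma~\ref{lem:fractional}(2), and condition 2 implies condition 1 by restricting a character.
If $\Lambda_\theta=\emptyset$, then $D_\theta$ violates condition 1 by Theorem~\ref{thm:hilbert}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples 1 and 2: both bounds are sharp}\label{sec:examples}

\subsection{Example 1: a generalized section with coefficients at most one}

Let $V=\PP^1\times\PP^3$, and let $X$ be given by
\[
ax_0^2+bx_0x_1+cx_1^2=0,
\]
where $a,b,c$ are general quartics on $\PP^3$.
Let $D$ be the sum of the four toric divisors coming from $\PP^3$, and take $\theta=0$.
All coefficients are $0$ or $1$, and $\Lambda_\theta=\{0\}$.
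The graph $\Gamma_0$ consists of the two rays of $\PP^1$, which lie in no common facet.
Formula \eqref{eq:formula} gives
\[
h^0(X,D)=35+(2-1)=36 .
\]
The generalized section is
\[
z=\frac{ax_0}{x_1}=-b-\frac{cx_1}{x_0},\qquad z^2+bz+ac=0,
\]
which is the familiar coordinate on the double cover of $\PP^3$ branched along $b^2-4ac=0$.
So the strict inequality in Theorem~\ref{thm:persistence}(1) is needed.

\subsection{Example 2: a hole that is filled on the threefold}

\paragraph{The polytope.}
Consider the dual lattices
\[
M'=\{x\in\ZZ^3\mid x_1+x_2+x_3\text{ is even}\},\qquad
N'=\ZZ^3+\ZZ\bigl(\tfrac12,\tfrac12,\tfrac12\bigr),
\]
and put $M=M'\times\ZZ$ and $N=N'\times\ZZ$.
In $M'_\RR$ we take the square, the cuboctahedron and the segment
\[
Q=\conv\{\pm e_1\pm e_2\},\qquad
R=\conv\{\pm e_i\pm e_j\mid i<j\},\qquad
S=\conv\{0,2e_3\}.
\]
The lattice polytope
\begin{equation}\label{eq:polytope}
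\Delta:=\conv\bigl(Q\times\{-1\},\ R\times\{0\},\ S\times\{1\}\bigr)
\end{equation}
contains the origin in its interior.
Its polar is
\[
\Delta^\circ=\{(y,h)\mid y\in R^\circ,\ h_-(y)\le h\le h_+(y)\},
\]
where $R^\circ=\{y\mid |y_i|+|y_j|\le1\text{ for }i<j\}$ and
\[
h_+(y)=1-|y_1|-|y_2|,\qquad h_-(y)=-1-2\min(0,y_3).
\]

\begin{lemma}\label{lem:polytope}
The polytope $\Delta$ is reflexive and favorable.
The boundary of $\Delta^\circ$ has $26$ lattice points, none of them interior to a facet.
The associated Calabi--Yau threefolds have $h^{1,1}=22$.
\end{lemma}

\begin{proof}
On $R^\circ$ we have $|y_1|+|y_2|+2|y_3|\le2$, so $h_-\le h_+$.
Both functions are affine on each closed octant and integral on $N'$.
The part of $R^\circ$ in the positive octant has the vertices $0,e_1,e_2,e_3$ and $(\frac12,\frac12,\frac12)$, and the other octants are obtained by sign changes.
Thus the part of $\Delta^\circ$ over each octant is the convex hull of lattice points $(y,h_\pm(y))$.
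Hence $\Delta$ is reflexive.

The nonzero lattice points of $R^\circ$ are its $14$ vertices, namely $\pm e_i$ and $(\pm\frac12,\pm\frac12,\pm\frac12)$.
Evaluating $h_\pm$ at these points and at the origin gives the $26$ nonzero lattice points $u=(y,h)$ in Table~\ref{tab:example}.
A point $u$ is interior to a facet exactly when $F_u$ is a vertex.
If $y\ne0$, then $F_u$ contains a facet of $R\times\{0\}$.
The other two faces are $F_{(0,1)}=Q\times\{-1\}$ and $F_{(0,-1)}=S\times\{1\}$.
So no $u$ is interior to a facet.

For favorability, it is enough to show that no edge of $\Delta$ has an interior lattice point.
This is clear for an edge joining consecutive heights.
An edge from height $-1$ to height $1$ meets height $0$ at a point with $x_1=\pm\frac12$.
A horizontal edge is an edge of $Q$, $R$ or $S$.
Its edge vector is $\pm2e_i$ or $\pm e_i\pm e_j$, and these are primitive in $M'$.
Finally, Batyrev's formula \cite{Batyrev} has no correction terms here and gives $h^{1,1}=26-4=22$.
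\end{proof}

\paragraph{The divisor.}
Let $\cA$ consist of these $26$ points, and let $\cT$ be any triangulation with vertex set $\cA$ for which $V$ is projective.
For general $f$ we are then in the situation of \eqref{eq:conjecture}.
Put $w:=(0,-1)$, so that $F_w=S\times\{1\}$.
Define $D=\sum_ua_uD_u$ by
\begin{equation}\label{eq:exampleD}
a_w=a_{-w}=0,\qquad
a_u=-\min_{m\in F_w}\pair mu=h_-(y)+1-h\quad\text{for }u=(y,h),\ y\ne0 .
\end{equation}
Table~\ref{tab:example} lists the $a_u$ together with the coefficients $b_u=a_u+\pair\theta u$ for
\[
\theta=(e_3,0)\in M_\RR\setminus M .
\]

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c|c}
$y$ & $h$ & number of points & $a_u$ & $b_u$\\
\midrule
$0$ & $-1,\ 1$ & $2$ & $0,\ 0$ & $0,\ 0$\\
$\pm e_1,\ \pm e_2$ & $-1,\ 0$ & $8$ & $1,\ 0$ & $1,\ 0$\\
$e_3$ & $-1,\ 0,\ 1$ & $3$ & $1,\ 0,\ -1$ & $2,\ 1,\ 0$\\
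$-e_3$ & $1$ & $1$ & $1$ & $0$\\
$(\pm\frac12,\pm\frac12,\frac12)$ & $-1,\ 0$ & $8$ & $1,\ 0$ & $\frac32,\ \frac12$\\
$(\pm\frac12,\pm\frac12,-\frac12)$ & $0$ & $4$ & $1$ & $\frac12$
\end{tabular}
\caption{The points $u=(y,h)$ of $\cA$ and the divisor $D$ of Example~2.}
\label{tab:example}
\end{table}

\begin{theorem}\label{thm:sharp}
For the favorable Calabi--Yau threefold $X\subset V$ defined by \eqref{eq:polytope}, the divisor \eqref{eq:exampleD} satisfies
\[
[D]\in\cE_V,\qquad H^0(V,D)=0,\qquad H^0(X,D)\ne0 .
\]
Its class is $\sum_ub_u[D_u]$, where one coefficient is $2$ and all others lie in $[0,\frac32]$.
Moreover, infinitely many classes in $\cE_V$ are holes on $V$ and effective on $X$.
\end{theorem}

\begin{proof}
The last column of Table~\ref{tab:example} shows that $\theta\in P_D$, and it gives the statement on the coefficients.

Let $(x,k)\in P_D$.
We use only the inequalities of the eight points with $b_u=0$.
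The points $\pm w$ give $k=0$.
The points $(\pm e_1,0)$ and $(\pm e_2,0)$ give $x_1=x_2=0$.
The points $(e_3,1)$ and $(-e_3,1)$ then give $x_3\ge1$ and $x_3\le1$.
Hence $P_D=\{\theta\}$.
Since $\theta\notin M$, we have $H^0(V,D)=0$.

Now take the binomial $s=f_w$.
By \eqref{eq:exampleD}, its exponents satisfy $\pair mu\ge-a_u$ whenever $u\ne\pm w$, and they satisfy $\pair m{-w}=1$ and $\pair mw=-1$.
In the notation of Lemma~\ref{lem:slice}, we thus have $s_w=f_w$ and $s_u=0$ for $u\ne w$.
Therefore $s|_X\in H^0(X,D)$.
This section is nonzero, because every nonzero multiple of $f$ has a four-dimensional Newton polytope.

Finally, add to $D$ any effective divisor supported on the $18$ divisors $D_u$ with $b_u>0$.
The eight inequalities used above do not change, so the polytope is still $\{\theta\}$, and $s|_X$ is still a section.
Since each $[D_u]$ is nonzero, this produces infinitely many classes.
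\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Beyond hypersurfaces}\label{sec:beyond}

Theorem~\ref{thm:hilbert} extends to the complete intersections of Batyrev and Borisov \cite{BB}.
Let $V$ be as in Section~\ref{sec:setting}.
A \emph{nef partition} is a decomposition $\cA=E_1\sqcup\cdots\sqcup E_r$ for which every $L_j:=\sum_{u\in E_j}D_u$ is Cartier and nef.

\begin{theorem}\label{thm:nef}
Let $X\subset V$ be the common zero scheme of sections of $\OO_V(L_1),\ldots,\OO_V(L_r)$, and assume that it has codimension $r$.
If $[D]$ is a non-trivial Hilbert basis element of $\cE_V$, then
\[
H^i\bigl(X,\OO_V(D)|_X\bigr)=0\qquad\text{for all }i .
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:fractional}(3), we may assume that $D=D_\theta$ with $\Lambda_\theta=\emptyset$.
The sheaf $\OO_V(D)$ is Cohen--Macaulay with support $V$, so the $r$ equations form a regular sequence on it along $X$.
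The Koszul complex therefore resolves $\OO_V(D)|_X$ by direct sums of the sheaves
\[
\OO_V\Bigl(D_\theta-\sum_{j\in J}L_j\Bigr)
=\OO_V\Bigl(D_\theta+K_V+\sum_{j\notin J}L_j\Bigr),
\qquad J\subset\{1,\ldots,r\}.
\]
The divisor $\sum_{j\notin J}L_j$ is a nef sum of distinct prime toric divisors.
By Proposition~\ref{prop:ambient}(2), none of these sheaves has cohomology, and hence neither has $\OO_V(D)|_X$.
\end{proof}

\end{document}
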